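\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathbf G}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
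\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title{ATR points are uniformly distributed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that Darmon's ATR points over a real quadratic field of narrow class number one are uniformly distributed on the period torus, with a power saving, and that almost every class group orbit is uniformly distributed by itself. The main tool is a spectral gap for the Laplacian twisted by a multiplier whose curvature is a Hilbert cusp form.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a real quadratic field of narrow class number one, with ring of integers $\OO$ and real embeddings $x\mapsto x_0$, $x\mapsto x_1$. A congruence subgroup $\Gamma$ of $\mathrm{PSL}_2(\OO)$ acts on $\HH\times\HH$ by $\gamma(z,w)=(\gamma_0z,\gamma_1w)$. Call $\gamma$ \emph{mixed} if $\gamma_0$ is elliptic and $\gamma_1$ is hyperbolic. Then $\gamma_0$ has a fixed point $\tau_\gamma\in\HH$, and $\gamma$ translates the geodesic $A_\gamma=\{\tau_\gamma\}\times\mathrm{axis}(\gamma_1)$ through a distance $l(\gamma)$. The field $F[\gamma]$ is almost totally real (ATR): it has exactly one complex place. By the unit theorem the centralizer of $\gamma$ is infinite cyclic, and $\gamma$ is \emph{primitive} if it is a generator. The set $\CC(T)$ of primitive mixed conjugacy classes with $l(\gamma)\le T$ obeys a prime geodesic theorem,
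\begin{equation}\label{pgt}
\#\CC(T)\sim 2e^T/T.
\end{equation}
See \cite{gon} for the full Hilbert modular group, and \cite{kelmer} for cocompact groups and for the distribution of the rotation angle of $\gamma_0$.

On a Riemann surface such a count can be refined by homology classes \cite{ps}. Here the first homology is finite, so a multiple of each closed geodesic bounds a surface. Integration of a cusp form over that surface gives a finer invariant, the ATR point, and this paper determines its distribution.

Take $\Gamma=\Gamma_0(\nn)$ and let $f$ be a newform of weight $(2,2)$ and level $\nn$ with rational Hecke eigenvalues. Choose a unit $\xi$ with $\xi_0>0>\xi_1$, put $\iota(z,w)=(\xi_0z,\xi_1\bar w)$, and set
\begin{equation*}
\omega=\omega_f+\iota^*\omega_f,\qquad \omega_f=(2\pi i)^2f(z,w)\,dz\wedge dw.
\end{equation*}
The periods of $\omega$ form a lattice $\Lambda\subset\C$. For suitable constants $c_\gamma$ the functions
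\begin{equation}\label{kappa}
\kappa_\gamma(z)=c_\gamma+\int_i^z\!\int_{\gamma_1^{-1}i}^{i}\omega\ \in\ \C/\Lambda
\end{equation}
satisfy $\kappa_{\gamma\gamma'}(z)=\kappa_\gamma(\gamma_0'z)+\kappa_{\gamma'}(z)$; see Section \ref{distribution}. The \emph{ATR point} of a mixed class is
\begin{equation*}
J_\gamma=\kappa_\gamma(\tau_\gamma)\in\C/\Lambda .
\end{equation*}
This is the semi-indefinite integral of \cite[Chapter 8]{darmon} and \cite{dl}. Other normalizations differ from it by an isogeny, which does not affect uniform distribution. We identify $\C/\Lambda$ with $(\R/\Z)^2$, call a product of two arcs a \emph{box}, and write $\abs{B}$ for its Haar probability measure.

\begin{introtheorem}\label{thmA}
The ATR points are uniformly distributed in $\C/\Lambda$. In fact there is $\delta>0$ such that, uniformly over boxes $B$,
\begin{equation*}
\frac{\#\{\gamma\in\CC(T)\mid J_\gamma\in B\}}{\#\CC(T)}=\abs{B}+O(e^{-\delta T}).
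\end{equation*}
\end{introtheorem}

Much less averaging is needed. Let $\mathcal R\subset M_2(\OO)$ be the order of matrices that are upper triangular modulo $\nn$. Lift each mixed element to $\mathrm{SL}_2(\OO)$ so that $\tr\gamma_1>2$. Two mixed classes lie in the same \emph{packet} if they are conjugate under $\mathrm{GL}_2^+(F)$ and under $\mathcal R_\qq^\times$ for every prime $\qq$. The packet of $\gamma$ is its orbit under the narrow class group of the order $F[\gamma]\cap\mathcal R$. This order is determined locally, so $\CC(T)$ is a union of packets.

\begin{introtheorem}\label{thmB}
Almost every packet is uniformly distributed. That is, if
\begin{equation*}
\mathcal D(\PP)=\sup_B\left|\frac{\#\{\gamma\in\PP\mid J_\gamma\in B\}}{\#\PP}-\abs{B}\right|
\end{equation*}
is the discrepancy of the packet $\PP$, then
\begin{equation*}
\frac1{\#\CC(T)}\sum_{\PP\subset\CC(T)}\#\PP\cdot\mathcal D(\PP)\to0\qquad\text{as }T\to\infty .
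\end{equation*}
\end{introtheorem}

Suppose that $f$ belongs to an elliptic curve $E/F$, viewed over $\C$ through $x\mapsto x_0$. Oda's conjecture \cite{oda} predicts an isogeny $\C/\Lambda\to E(\C)$. Darmon \cite{darmon} conjectures that, under the usual Heegner hypothesis at $\nn$, it takes $J_\gamma$ to a point over a ring class field of $F[\gamma]$, and takes packets to Galois orbits. This has been tested numerically in \cite{dl,gm}; see \cite{drz} for the case of $\Q$-curves.

For Heegner points, Duke's theorem \cite{duke} gives the limiting distribution and hence non-triviality. The limit there is the image of hyperbolic measure under the modular parametrization. The geodesics $A_\gamma$ have an equidistribution theory of their own (see \cite{pp}), but it does not control $J_\gamma$, which is not the average of a function over the geodesic. We know of no earlier result on the distribution of the points $J_\gamma$. Their non-triviality now follows.

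\begin{introtheorem}\label{thmC}
There is $\delta>0$ such that, for all but $O(e^{(1-\delta)T})$ classes $\gamma\in\CC(T)$, the order of $J_\gamma$ is infinite or exceeds $e^{\delta T}$. If $E$ has no complex multiplication and $\phi:\C/\Lambda\to E(\C)$ is an isogeny, then all but $O(e^{(1-\delta)T})$ of those points $\phi(J_\gamma)$ which are defined over an abelian extension of $F[\gamma]$ have infinite order.
\end{introtheorem}

Thus Darmon's conjecture, if true, almost always produces points of infinite order. We do not prove that any $J_\gamma$ is algebraic, and without algebraicity we do not exclude torsion of very large order. Theorem \ref{thmB} allows exceptional packets, and fields $F$ of higher degree are not treated.

The theorems rest on a twisted form of (\ref{pgt}), valid for every congruence subgroup $\Gamma$. Let $\mathcal S(\Gamma)$ be the real vector space of bounded $\Gamma$-invariant forms
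\begin{equation*}
\eta=\Re(f_1\,dz\wedge dw+f_2\,dz\wedge d\bar w),
\end{equation*}
with $f_1$ holomorphic in $(z,w)$ and $f_2$ holomorphic in $(z,\bar w)$. Both coefficients come from cusp forms of weight $(2,2)$, so $\mathcal S(\Gamma)$ is finite dimensional. For a tangent vector $v$ at $z\in\HH$, the contraction $\eta_v=\eta(v,\cdot)$ is a harmonic $1$-form in the variable $w$. We put $\norm\eta=\sup\abs{\eta_v(w)}$, taken over all $w$ and all unit vectors $v$. A \emph{multiplier of curvature $\eta$} is a function $j:\Gamma\times\HH\to\C$ of modulus one, smooth in $z$, such that
\begin{align}
j(\gamma\gamma',z)&=j(\gamma,\gamma'_0z)\,j(\gamma',z),\label{M1}\\
\partial_v\log j(\gamma,z)&=2\pi i\int_{\gamma_1^{-1}i}^{i}\eta_v.\label{M2}
\end{align}
By (\ref{M1}) the \emph{holonomy} $\chi_j(\gamma)=j(\gamma,\tau_\gamma)$ of a mixed element depends only on its conjugacy class. Let $l_*(\gamma)$ be the length of a generator of the centralizer of $\gamma$. For a class function $\varphi$ write
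\begin{equation*}
S_T(\varphi)=S_T^\Gamma(\varphi)=\sum_{l(\gamma)\le T}l_*(\gamma)\varphi(\gamma),
\end{equation*}
summed over all mixed classes, primitive or not.

\begin{introtheorem}\label{thmD}
For each $r>0$ there is $\delta=\delta(\Gamma,r)>0$ such that
\begin{equation*}
S_T(1)=2e^T+O(e^{(1-\delta)T}),\qquad S_T(\chi_j)=O(\norm\eta\,e^{(1-\delta)T})
\end{equation*}
for every multiplier $j$ whose curvature satisfies $\norm\eta\ge r$. The implied constants depend only on $\Gamma$ and $r$.
\end{introtheorem}

A multiplier does not involve $w$, so the Laplacian in $w$ acts on functions that transform by $j$. Put $G=\mathrm{PSL}_2(\R)$, and let $d$ denote the exterior derivative in $w$ alone.

\begin{introtheorem}\label{thmE}
There is $c=c(\Gamma)>0$ with the following property. Let $j$ be a multiplier of curvature $\eta$, and let $\psi:G\times\HH\to\C$ satisfy $\psi(\gamma_0g,\gamma_1w)=j(\gamma,gi)\psi(g,w)$. If $\psi$ and $d\psi$ are square integrable modulo $\Gamma$, then
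\begin{equation*}
\norm{d\psi}_2\ge c\min(1,\norm\eta)\,\norm\psi_2 .
\end{equation*}
\end{introtheorem}

When the Laplacian of a surface is twisted by a small harmonic $1$-form, its lowest eigenvalue has no first variation, and the second variation is a positive multiple of the squared norm of the form. This computation is in Phillips and Sarnak \cite{ps}; for cusp forms on non-compact surfaces see Petridis and Risager \cite{pr}. Our multipliers are not small, and they cannot be deformed to the trivial one because their curvature has integral periods. However, comparing $\psi$ on two nearby copies of $\HH$ produces a twist by a harmonic $1$-form which is as small as we please, and to this the computation applies. Similar transversal comparisons occur in the theory of compact group extensions \cite{dolgopyat}.

We pass from the gap to counting by the mixing method of \cite{drs,em}, used for closed geodesics as in \cite{mmo}. The proof of Theorem \ref{thmB} exploits the action of split primes on packets, in the manner of \cite{linnik,venkatesh}.

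\section{Obtaining a spectral gap by perturbation}

We begin with two properties of multipliers. Throughout, $e(x)=e^{2\pi ix}$. By (\ref{M2}),
\begin{equation}\label{lip}
\abs{j(\gamma,z)-j(\gamma,z')}\le2\pi\norm\eta\,\mathrm{dist}(i,\gamma_1i)\,\mathrm{dist}(z,z').
\end{equation}

\begin{remark}\label{basepoint}
The base point $i$ in (\ref{M2}) is immaterial. Suppose that $j$ satisfies (\ref{M1}), and satisfies (\ref{M2}) with $w_0$ in place of $i$. The $1$-form $v\mapsto\int_i^{w_0}\eta_v$ is the real part of a holomorphic differential in $z$, so it has a primitive $P(z)$. Then $j(\gamma,z)e(P(\gamma_0z)-P(z))$ is a multiplier of curvature $\eta$ with the same holonomy as $j$.
\end{remark}

Put $\GG=G\times G$ and $K=\mathrm{PSO}_2$. In this section $\Gamma\backslash\GG$ has total mass one, and $m(U)$ is the mean of a $\Gamma$-invariant function $U$. Functions on $G\times\HH$ are identified with functions on $\GG$ that are right $K$-invariant in the second variable. We call the sets $\{g\}\times\HH$ \emph{leaves}. Derivatives along them are taken in the weak sense.

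We use one fact about automorphic forms. On the orthogonal complement of the constants in $L^2(\Gamma\backslash(G\times\HH))$, the Laplacian in $w$ is at least $3/16$. For the cuspidal spectrum this is due to Gelbart and Jacquet \cite{gj}; see also \cite{bb}. The continuous spectrum is tempered, and the residual spectrum consists of the constants. Hence for $\Gamma$-invariant $U$
\begin{equation}\label{poincare}
\norm{U-m(U)}_2\le3\norm{dU}_2 .
\end{equation}

\begin{lemma}\label{perturbation}
Let $\theta$ be a continuous $\Gamma$-invariant real $1$-form along the leaves, harmonic on each leaf, with $\norm\theta_\infty\le1/200$. Let $U$ be $\Gamma$-invariant, with $\abs U\le1$, $\norm U_2\ge1/2$ and $dU\in L^2$. Then
\begin{equation*}
\norm{dU+2\pi iU\theta}_2\ge\norm\theta_2 .
\end{equation*}
\end{lemma}

\begin{proof}
We first show that $\int\langle dU,\theta\rangle=0$. Let $X_1,X_2$ generate the unit speed translations along two perpendicular geodesics through $i$, and let them act on the right in the second factor of $\GG$. The functions $\theta_k=\theta(X_k)$ on $\Gamma\backslash\GG$ are bounded. So are the $X_k\theta_k$, by Cauchy's estimate. Since $X_k$ is skew-adjoint and $\theta$ is coclosed,
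\begin{equation*}
\int\langle dU,\theta\rangle=\sum_k\int (X_kU)\theta_k=-\int U\sum_kX_k\theta_k=0 .
\end{equation*}
With $Q=dU+2\pi iU\theta$ it follows that
\begin{equation}\label{upper}
2\pi\Big|\int U\abs\theta^2\Big|\le\norm Q_2\norm\theta_2 .
\end{equation}

Suppose that $\norm Q_2<\norm\theta_2$. Then $\norm{dU}_2\le8\norm\theta_2$, so $\norm{U-m(U)}_2\le24\norm\theta_2$ by (\ref{poincare}). In particular $\abs{m(U)}\ge1/2-24/200$. Therefore
\begin{equation*}
\Big|\int U\abs\theta^2\Big|\ge\abs{m(U)}\,\norm\theta_2^2-\norm{U-m(U)}_2\norm\theta_\infty\norm\theta_2\ge\tfrac14\norm\theta_2^2 .
\end{equation*}
Now (\ref{upper}) gives $\norm Q_2\ge\frac\pi2\norm\theta_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $\norm\psi_2=1$ and $\varepsilon=\norm{d\psi}_2$. We may assume $\varepsilon\le1/24$. The function $\abs\psi$ is $\Gamma$-invariant and $\abs{d\abs\psi}\le\abs{d\psi}$. By (\ref{poincare}) it is within $3\varepsilon$ of its mean in $L^2$, and so $\norm{1-\abs\psi}_2\le6\varepsilon$. Put $\psi'=\psi/\max(1,\abs\psi)$. The retraction of $\C$ onto the unit disc is $1$-Lipschitz and commutes with rotations. Hence $\psi'$ transforms like $\psi$, and
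\begin{equation}\label{truncated}
\abs{\psi'}\le1,\qquad\norm{d\psi'}_2\le\varepsilon,\qquad\norm{1-\abs{\psi'}}_2\le6\varepsilon .
\end{equation}

Let $a_s=\diag(e^{s/2},e^{-s/2})$, and let $v(g)$ be the unit tangent vector of the geodesic $s\mapsto ga_si$ at $s=0$. For $t>0$ define
\begin{equation*}
\theta_t(g,\cdot)=\int_0^t\eta_{v(ga_s)}\,ds,\qquad P_t(g,w)=\int_i^w\theta_t(g,\cdot).
\end{equation*}
The form $\theta_t=dP_t$ is $\Gamma$-invariant and harmonic on each leaf, and $\norm{\theta_t}_\infty\le t\norm\eta$. The invariance of $\eta$ gives
\begin{equation*}
P_t(\gamma_0g,\gamma_1w)-P_t(g,w)=\int_0^t\!\int_{\gamma_1^{-1}i}^i\eta_{v(ga_s)}\,ds .
\end{equation*}
By (\ref{M2}), applying $e(\cdot)$ to the right-hand side yields $j(\gamma,ga_ti)/j(\gamma,gi)$. Consequently
\begin{equation*}
U(g,w)=\psi'(ga_t,w)\,\overline{\psi'(g,w)}\,e(-P_t(g,w))
\end{equation*}
is $\Gamma$-invariant. Right translation by $a_t$ in the first variable preserves the measure and commutes with $d$. So (\ref{truncated}) gives
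\begin{equation*}
\abs U\le1,\qquad\norm U_2\ge1-12\varepsilon\ge\tfrac12,\qquad\norm{dU+2\pi iU\theta_t}_2\le2\varepsilon .
\end{equation*}
By Lemma \ref{perturbation} we have $2\varepsilon\ge\norm{\theta_t}_2$ whenever $t\norm\eta\le1/200$.

As $t\to0$, the form $\theta_t/t$ tends in $L^2$ to $\eta_{v(g)}$, which vanishes only for $\eta=0$. These forms are linear in $\eta$, and $\mathcal S(\Gamma)$ is finite dimensional. Hence there are $t_0,c_0>0$, depending only on $\Gamma$, such that $\norm{\theta_t}_2\ge c_0t\norm\eta$ for $t\le t_0$. For $\eta\ne0$ the choice $t=\min(t_0,1/(200\norm\eta))$ proves the theorem, and for $\eta=0$ there is nothing to prove.
\end{proof}

Let $\mathcal H_j$ be the Hilbert space of functions on $\GG$, square integrable modulo $\Gamma$, with $\psi(\gamma x)=j(\gamma,x_0i)\psi(x)$ for $x=(x_0,x_1)$. The formula $\rho(h)\psi(x)=\psi(x_0,x_1h)$ defines a unitary representation of $G$ on $\mathcal H_j$. Put $N(\psi)=\norm\psi_2+\norm{\rho(W)\psi}_2$, where $W$ generates the Lie algebra of $K$.

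Until the end of Section \ref{geodesics} we fix $r>0$ and assume that either $j\equiv1$ and $\eta=0$, or $\norm\eta\ge r$. We put $\mathbf 1_j=1$ in the first case and $\mathbf 1_j=0$ in the second. Constants depend only on $\Gamma$ and $r$.

\begin{corollary}\label{mixing}
There is $\sigma\in(0,1)$ such that
\begin{equation*}
\langle\psi_1,\rho(h)\psi_2\rangle\ll\norm h^{-\sigma}N(\psi_1)N(\psi_2)
\end{equation*}
for $\psi_1,\psi_2\in\mathcal H_j$, assumed to have mean zero if $j\equiv1$. Here $\norm h$ is the Hilbert--Schmidt norm.
\end{corollary}

\begin{proof}
The non-tempered irreducible unitary representations of $G$ are the trivial one and the complementary series. Each has a $K$-fixed vector, with Laplace eigenvalue $s(1-s)$ for some $s\in(1/2,1]$. By Theorem \ref{thmE}, or by (\ref{poincare}) if $j\equiv1$, the parameters $s$ that occur are bounded away from $1$. The representation is therefore strongly $L^p$, with $p<\infty$ depending only on $\Gamma$ and $r$. By \cite{chh} the matrix coefficients of unit eigenvectors of $K$ are $O(\norm h^{-\sigma})$, uniformly in the weights. Expand $\psi_1$ and $\psi_2$ in $K$-types and apply Cauchy's inequality.
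\end{proof}

\section{Counting lattice points with a multiplier}

From now on the Haar measure of $G$ is hyperbolic area times the probability measure of $K$, and $V=\vol(\Gamma\backslash\GG)$. The letter $A$ denotes a constant which may grow from line to line. The ball $\norm h\le X$ in $G$ has volume $O(X^2)$, so the discreteness of $\Gamma$ gives
\begin{equation}\label{packing}
\#\{\gamma\in\Gamma\mid\norm{\gamma_0}\le Y,\ \norm{\gamma_1}\le X\}\ll Y^2X^2 .
\end{equation}
Put $U_\varepsilon=\{\exp Z\mid\norm Z\le\varepsilon\}\subset G$. For $X,Y\ge2$ we call $\Phi:\GG\to\C$ \emph{$(X,Y)$-regular} if it is supported in $\norm{h_0}\le Y$, $\norm{h_1}\le X$, if $\abs\Phi\le Y$, and if
\begin{equation*}
\abs{\Phi(uhv)-\Phi(h)}\le\varepsilon Y\qquad(\varepsilon>0,\ h\in\GG,\ u,v\in U_\varepsilon\times U_\varepsilon).
\end{equation*}

\begin{proposition}\label{lattice}
There is $\delta_1>0$ such that, for $(X,Y)$-regular $\Phi$ and $\mathrm{dist}(z,i)\le\log Y$,
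\begin{equation*}
\sum_{\gamma\in\Gamma}\Phi(\gamma)j(\gamma,z)=\frac{\mathbf 1_j}V\int_\GG\Phi+O\big((1+\norm\eta)Y^AX^{2-\delta_1}\big).
\end{equation*}
\end{proposition}

\begin{proof}
Put $\varepsilon=X^{-\sigma/15}$. If $\varepsilon Y>1$ the claim follows from (\ref{packing}), so assume $\varepsilon Y\le1$. Choose a smooth $\beta\ge0$ on $G$, supported in $U_\varepsilon$, with integral one, $\beta\ll\varepsilon^{-3}$, and first derivatives $O(\varepsilon^{-4})$. For $g\in G$ the Poincar\'e series
\begin{equation*}
s_g(x)=\sum_{\gamma\in\Gamma}\overline{j(\gamma,x_0i)}\,\beta(g^{-1}\gamma_0x_0)\,\beta(\gamma_1x_1)
\end{equation*}
belongs to $\mathcal H_j$ by (\ref{M1}). By (\ref{packing}) it has $O(\norm g^4)$ non-zero terms at each point. As $j$ does not depend on $x_1$, we get $N(s_g)\ll\varepsilon^{-7}\norm g^4$. If $j\equiv1$, the integral of $s_g$ over $\Gamma\backslash\GG$ is one.

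Write $z=pi$ with $p\in G$, so that $\norm p^2\le2Y$. Set
\begin{equation*}
M(h)=\langle s_p,\rho(h_1^{-1})s_{h_0p}\rangle .
\end{equation*}
On the support of $\Phi$, Corollary \ref{mixing} gives $M(h)=\mathbf 1_j/V+O(\varepsilon^{-14}Y^A\norm{h_1}^{-\sigma})$. Hence
\begin{equation}\label{spectralside}
\int_\GG\Phi M=\frac{\mathbf 1_j}V\int_\GG\Phi+O(\varepsilon^{-14}Y^AX^{2-\sigma}).
\end{equation}

On the other hand, unfolding $s_p$ gives
\begin{equation*}
M(h)=\sum_\gamma\int_\GG j(\gamma,pu_0i)\,\beta(u_0)\beta(u_1)\,\beta(p^{-1}h_0^{-1}\gamma_0pu_0)\,\beta(\gamma_1u_1h_1^{-1})\,du .
\end{equation*}
We integrate against $\Phi$ and take the last two arguments of $\beta$ as new variables $v_0,v_1$. This shows that $\int\Phi M$ is the average of
\begin{equation*}
\sum_\gamma j(\gamma,pu_0i)\,\Phi(\gamma_0\,pu_0v_0^{-1}p^{-1},\ v_1^{-1}\gamma_1u_1)
\end{equation*}
over independent $u_0,u_1,v_0,v_1$ of density $\beta$.

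Now replace these four variables by the identity. Since $pU_\varepsilon p^{-1}\subset U_{2\varepsilon Y}$, only terms with $\norm{\gamma_0}\ll Y$ and $\norm{\gamma_1}\ll X$ are involved. In each of them $\Phi$ changes by $O(\varepsilon Y^2)$, and $j$ changes by $O(\varepsilon\norm\eta\log X)$ by (\ref{lip}). By (\ref{packing}) the total change is $O((1+\norm\eta)\varepsilon Y^4X^2\log X)$. Together with (\ref{spectralside}) this proves the proposition with $\delta_1=\sigma/16$.
\end{proof}

\section{Estimating sums over closed geodesics}\label{geodesics}

Let $C_\gamma$ be the quotient of $A_\gamma$ by the centralizer of $\gamma$. It is a circle of length $l_*(\gamma)$. We first record how the sums $S_T$ behave under passage to subgroups.

\begin{lemma}\label{induction}
Let $\Omega$ be a finite $\Gamma$-set with congruence stabilizers $\Gamma_x$. Let $\varphi(\gamma,x)$ be defined for mixed $\gamma$ with $\gamma x=x$, and suppose that $\varphi(g\gamma g^{-1},gx)=\varphi(\gamma,x)$ for $g\in\Gamma$. Then
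\begin{equation*}
S_T^\Gamma\Big(\sum_{x:\,\gamma x=x}\varphi(\gamma,x)\Big)=\sum_{x\in\Gamma\backslash\Omega}S_T^{\Gamma_x}(\varphi(\cdot,x)).
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are sums over the $\Gamma$-orbits of pairs $(\gamma,x)$. If the orbit of $x$ under the centralizer of $\gamma$ has $n$ elements, then the pair has weight $n\,l_*(\gamma)$ on each side.
\end{proof}

Let $\hgt(z,w)$ be the supremum of $\Im(\gamma_0z)\Im(\gamma_1w)$ over $\gamma\in\mathrm{PSL}_2(\OO)$. This group has one cusp. By reduction theory \cite[Chapter I]{freitag}, each of its orbits contains a point with
\begin{equation*}
\Im z\,\Im w=\hgt(z,w)\gg1,\qquad\Im z\asymp\Im w,\qquad\Re z,\ \Re w\ll1 .
\end{equation*}
So for $Y\ge2$ the set $\{\hgt\le Y\}$ has a fundamental domain for $\Gamma$ of volume $V+O(1/Y)$, lying within distance $O(\log Y)$ of $(i,i)$.

\begin{lemma}\label{cusp}
There are finitely many mixed classes with $l(\gamma)\le T$. For $Y\ge2$ they satisfy
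\begin{equation*}
\sum_{l(\gamma)\le T}\length\big(C_\gamma\cap\{\hgt>Y\}\big)\ll e^T/Y .
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{induction} we may take $\Gamma=\mathrm{PSL}_2(\OO)$. Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have trace $t$, with $\abs{t_0}<2<t_1\le X=2\cosh(T/2)$. Then $c\ne0$. Let $n=\abs{c_0c_1}$ be the norm of the ideal $(c)$. We have $\Im\tau_\gamma\le1/\abs{c_0}$, and the axis of $\gamma_1$ is a semicircle of radius at most $X/(2\abs{c_1})$. Thus the part of $A_\gamma$ where $\Im z\,\Im w>Y$ is empty unless $n\le X/Y$, and its length is at most $2\log(X/(nY))$. Applying this to all conjugates of $\gamma$ shows that $C_\gamma$ lies in the compact region $\hgt\le X$. The finiteness follows by discreteness.

Let $\Gamma_\infty$ be the upper triangular subgroup. By unfolding, the sum in the lemma is at most the total length of the parts just described, with $\gamma$ taken up to conjugation by $\Gamma_\infty$. Such conjugations multiply $c$ by the square of a unit and change $a$ by a multiple of $c$. For a given ideal $(c)$ this leaves $O(n)$ pairs $(a,c)$.

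Given $a$ and $c$, the matrix is determined by $t$, and $t\equiv a+a^{-1}\pmod c$. Two distinct values $t,t'$ satisfy $\abs{t_0-t_0'}<4$ and $\abs{(t_0-t'_0)(t_1-t_1')}\ge n$, so $\abs{t_1-t_1'}\ge n/4$. Hence there are $O(X/n)$ values of $t$. The sum is therefore
\begin{equation*}
\ll\sum_{(c):\,n\le X/Y}X\log\frac X{nY}\ll\frac{X^2}Y .\qedhere
\end{equation*}
\end{proof}

Let $T\ge3$, $2\le Y\le e^T$, and let $L\ge1$ be a constant to be chosen. Let $\alpha:\R\to[0,1]$ be supported in $[T-2,T+1]$, with Lipschitz constant $O(Y)$. Let $b(h_0)$ be the continuous function of $4-\tr^2h_0$ which is $0$ up to $Y^{-L}$, is $1$ from $2Y^{-L}$ on, and is linear in between. The notation $l(h)$, $A_h$ makes sense for any mixed $h\in\GG$. For a function $\Psi$ on $\HH\times\HH$ we put
\begin{equation*}
\Phi_\Psi(h)=\alpha(l(h))\,b(h_0)\int_{A_h}\Psi
\end{equation*}
if $h$ is mixed, and $\Phi_\Psi(h)=0$ otherwise. The integral is with respect to arc length. In our normalization Weyl's integration formula reads
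\begin{equation}\label{weyl}
\int_\GG\Phi_\Psi=\int_{\HH\times\HH}\!\Psi\ \cdot\int_0^{2\pi}\! b(k_\vartheta)\,4\sin^2\frac\vartheta2\,\frac{d\vartheta}{2\pi}\ \cdot\int_0^\infty\!\alpha(l)\,4\sinh^2\frac l2\,dl,
\end{equation}
where $k_\vartheta$ is the rotation about $i$ through the angle $\vartheta$. The middle factor is $2+O(1/Y)$.

\begin{lemma}\label{regular}
Suppose that $\abs\Psi\le1$, that $\Psi$ has Lipschitz constant $O(Y)$, and that it is supported within distance $O(\log Y)$ of $(i,i)$. Then $\Phi_\Psi$ is $(Y^Ae^{T/2},Y^A)$-regular, where $A$ may depend on $L$.
\end{lemma}

\begin{proof}
Clearly $\Phi_\Psi\ll\log Y$. If $\Phi_\Psi(h)\ne0$, then $h=g(k_\vartheta,a_l)g^{-1}$ with $\norm{g_0},\norm{g_1}\le Y^A$, and this gives the support condition. It remains to compare the values at $h$ and $uhv$. By symmetry we may assume $\Phi_\Psi(h)\ne0$. We may also assume that $\varepsilon$ is below any fixed negative power of $Y$. After conjugation by $g$, the perturbations $u,v$ lie in $U_{\varepsilon'}\times U_{\varepsilon'}$ with $\varepsilon'=\varepsilon Y^A$.

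In the second factor the perturbed matrix is $e^{l/2}(\diag(1,e^{-l})+O(\varepsilon'))$. Since $l\ge1$, its eigendirections and its translation length differ from those of $a_l$ by $O(\varepsilon')$. In the first factor the matrix is $k_\vartheta+O(\varepsilon')$, and $4\sin^2(\vartheta/2)\ge Y^{-L}$. It is still elliptic, and its fixed point is $i+O(\varepsilon'Y^{L})$.

Thus $\alpha$ and $b$ change by $O(\varepsilon Y^A)$, and $A_{uhv}$ is the image of $A_h$ under an element of $U_{\varepsilon Y^A}\times U_{\varepsilon Y^A}$. Such an element moves points near the support of $\Psi$ by $O(\varepsilon Y^A)$. So the integral of $\Psi$ also changes by $O(\varepsilon Y^A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take a fundamental domain for $\{\hgt\le10Y\}$ as above. Let $\Psi$ be the convolution of its indicator function with a fixed smooth radial probability kernel of radius one. The function $\log\hgt$ is $\sqrt2$-Lipschitz. So $\widetilde\Psi=\sum_{\gamma\in\Gamma}\Psi\circ\gamma$ takes values in $[0,1]$ and equals $1$ on $\{\hgt\le Y\}$. Moreover $\int\Psi=V+O(1/Y)$. Consider
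\begin{equation*}
\Sigma_j=\sum_{\text{mixed classes}}l_*(\gamma)\,\alpha(l(\gamma))\,\chi_j(\gamma).
\end{equation*}
By Lemma \ref{cusp} we may replace $l_*(\gamma)$ by $\int_{C_\gamma}\widetilde\Psi$ at a cost of $O(e^T/Y)$. Unfolding then gives
\begin{equation}\label{unfolded}
\Sigma_j=\sum_{\gamma\in\Gamma\text{ mixed}}\alpha(l(\gamma))\,\chi_j(\gamma)\int_{A_\gamma}\Psi+O(e^T/Y).
\end{equation}

Next we insert the factor $b(\gamma_0)$. There is a constant $A_0$, independent of $L$, such that the terms affected have $\gamma_0\in U_{\varepsilon}$ with $\varepsilon=Y^{A_0-L/2}$, and $\norm{\gamma_1}\le Y^{A_0}e^{T/2}$. For $L\ge2A_0$ the indicator function of this set has a $(Y^Ae^{T/2},Y^A)$-regular majorant of integral $O(\varepsilon^3Y^{2A_0}e^T)$. Each term is $O(\log Y)$. We fix $L$ so large that $\varepsilon^3Y^{2A_0}\le Y^{-2}$. Proposition \ref{lattice}, with the trivial multiplier, shows that the error is $O(\mathcal E)$, where
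\begin{equation*}
\mathcal E=Te^T/Y+Y^Ae^{(1-\delta_1/2)T}.
\end{equation*}
Hence (\ref{unfolded}) becomes
\begin{equation}\label{inserted}
\Sigma_j=\sum_{\gamma\in\Gamma}\Phi_\Psi(\gamma)\,j(\gamma,\tau_\gamma)+O(\mathcal E).
\end{equation}
We take $Y=2e^{\delta_2T}$, with $\delta_2>0$ so small in terms of the final value of $A$ that $\mathcal E\ll e^{(1-\delta)T}$ for some $\delta\in(0,1/2)$.

For $j\equiv1$, Lemma \ref{regular}, Proposition \ref{lattice} and (\ref{weyl}) give
\begin{equation}\label{untwisted}
\Sigma_1=2\int\alpha(l)e^l\,dl+O(\mathcal E),\qquad\sum_\gamma\Phi_\Psi(\gamma)\ll e^T .
\end{equation}

Now let $\norm\eta\ge r$. Use a partition of unity in the variable $z$ to write $\Psi$ as a sum of at most $Y^A$ functions $\Psi_m\ge0$. We arrange that each has Lipschitz constant $O(Y)$ and vanishes unless $z$ is within $1/Y$ of a point $z_m$. If $\Phi_{\Psi_m}(\gamma)\neq0$, then (\ref{lip}) gives $j(\gamma,\tau_\gamma)=j(\gamma,z_m)+O(\norm\eta T/Y)$. By (\ref{inserted}), (\ref{untwisted}) and Proposition \ref{lattice},
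\begin{equation}\label{twisted}
\Sigma_j=\sum_m\sum_{\gamma\in\Gamma}\Phi_{\Psi_m}(\gamma)j(\gamma,z_m)+O(\norm\eta\mathcal E)\ll\norm\eta\mathcal E .
\end{equation}

Finally let $I\subset[T-1,T]$ be an interval. Choose $\alpha$ equal to $1$ on $I$ and supported within $1/Y$ of it. Apply (\ref{untwisted}) to bumps of width $O(1/Y)$ at the two endpoints. It shows that the classes with $l(\gamma)\notin I$ contribute $O(\mathcal E)$. Thus (\ref{untwisted}) and (\ref{twisted}) hold with the indicator function of $I$ in place of $\alpha$. Summing over consecutive intervals, and adding the finitely many classes of length at most $3$, we obtain the theorem.
\end{proof}

\begin{corollary}\label{primitive}
For some $\delta>0$ we have
\begin{equation*}
\sum_{\gamma\in\CC(T)}\chi_j(\gamma)=2\cdot\mathbf 1_j\int_1^T\frac{e^l}l\,dl+O\big((1+\norm\eta)e^{(1-\delta)T}\big).
\end{equation*}
\end{corollary}

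\begin{proof}
The lengths are bounded away from zero. So the proper powers contribute at most $\sum_{n\ge2}S_{T/n}(1)\ll Te^{T/2}$ to $S_T(\chi_j)$. Remove them and sum by parts.
\end{proof}

\section{The distribution of ATR points}\label{distribution}

We return to $\Gamma=\Gamma_0(\nn)$ and recall why (\ref{kappa}) makes sense; compare \cite{darmon,dl,oda}. Consider the subspace of $H^2(\Gamma,\Q)$ on which the Hecke operators act as on $f$ and $\iota$ acts trivially. By the description of the cohomology in \cite[Chapter III]{freitag} and multiplicity one, it has dimension two, and its complexification is spanned by $\omega$ and $\bar\omega$. Hence the periods of $\omega$ form a lattice $\Lambda$.

The coboundary of the double integral in (\ref{kappa}) is independent of $z$. It is a $2$-cocycle which represents $\pm[\omega]$ in $H^2(\Gamma,\C)$. Its image in
\begin{equation*}
H^2(\Gamma,\C/\Lambda)=\mathrm{Hom}(H_2(\Gamma,\Z),\C/\Lambda)
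\end{equation*}
vanishes, so the constants $c_\gamma$ exist. They are unique up to the finite group $\mathrm{Hom}(\Gamma,\C/\Lambda)$, and we fix any choice.

The characters of $\C/\Lambda$ are $J\mapsto e(\Re(\lambda J))$, with $\lambda$ in the dual lattice. For each such $\lambda$ the function
\begin{equation}\label{atrmultiplier}
j(\gamma,z)=e(\Re(\lambda\kappa_\gamma(z)))
\end{equation}
is a multiplier of curvature $\eta=\Re(\lambda\omega)$ and holonomy $e(\Re(\lambda J_\gamma))$. Since $\omega_v$ is complex linear in $v$, we have $\norm\eta=\abs\lambda\,\norm{\Re\omega}$ and $\norm{\Re\omega}>0$. So one value of $r$ serves for all $\lambda\ne0$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Corollary \ref{primitive} gives (\ref{pgt}), and for $\lambda\ne0$ it gives
\begin{equation*}
\frac1{\#\CC(T)}\sum_{\gamma\in\CC(T)}e(\Re(\lambda J_\gamma))\ll\abs\lambda\,Te^{-\delta T}.
\end{equation*}
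By the Erd\H os--Tur\'an--Koksma inequality \cite[Chapter 2]{kn}, the discrepancy is $O(H^{-1}+H^3Te^{-\delta T})$ for every $H\ge1$. Take $H=e^{\delta T/5}$ and rename $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Theorem \ref{thmA} to boxes shrinking to a point. Each point of $\C/\Lambda$ equals $J_\gamma$ for $O(e^{(1-\delta)T})$ classes in $\CC(T)$, uniformly. There are at most $n^3$ points of order at most $n$. Taking $n=e^{\delta T/4}$ gives the first claim, with $\delta/4$ in place of $\delta$.

If $E$ has no complex multiplication, the image of Galois on its torsion is open in $\mathrm{GL}_2(\widehat\Z)$ by Serre's theorem \cite{serre}. The closed second derived subgroup of the image is then open in $\mathrm{SL}_2(\widehat\Z)$, so it fixes only finitely many torsion points. These include all torsion points defined over abelian extensions of quadratic extensions of $F$. Their preimage under $\phi$ is finite, and the second claim follows.
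\end{proof}

For Theorem \ref{thmB} we fix $\lambda\ne0$ and write $\chi(\gamma)=e(\Re(\lambda J_\gamma))$. We also put $\mathbf E_T(\varphi)=S_T(\varphi)/S_T(1)$.

Let $\pp\nmid2\nn$ be a prime of norm $q$, with totally positive generator $\varpi$. Put $D_\pp=\diag(\varpi,1)$ and $\Omega_\pp=\mathbb P^1(\OO/\pp)$. By strong approximation $\Gamma$ acts on $\Omega_\pp$ through the whole of $\mathrm{PSL}_2(\OO/\pp)$, and it acts transitively on $\Omega_\pp\times\Omega_{\pp'}$ for $\pp'\ne\pp$. Conjugation by $D_\pp$ carries the stabilizer $\Gamma_0(\nn\pp)$ of $\infty\in\Omega_\pp$ onto the stabilizer of $0$.

If a mixed $\gamma$ fixes $x\in\Omega_\pp$, choose $g\in\Gamma$ with $gx=\infty$ and put
\begin{equation*}
\gamma^x=D_\pp\,g\gamma g^{-1}D_\pp^{-1}\in\Gamma .
\end{equation*}
The class of $\gamma^x$ does not depend on $g$. We define
\begin{equation*}
d_\pp(\gamma)=\#\{x\in\Omega_\pp\mid\gamma x=x\},\qquad H_\pp(\gamma)=\sum_{x:\,\gamma x=x}\chi(\gamma^x).
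\end{equation*}
Apply Lemma \ref{induction} once with the point $\infty$ and once with the point $0$. For every class function $\varphi$ this gives
\begin{equation}\label{hecke}
\mathbf E_T\Big(\sum_{x:\,\gamma x=x}\varphi(\gamma^x)\Big)=\mathbf E_T(d_\pp\varphi).
\end{equation}

\begin{lemma}\label{moments}
Let $\pp\ne\pp'$ be primes not dividing $2\nn$. As $T\to\infty$,
\begin{gather*}
\mathbf E_T(d_\pp)\to1,\qquad\mathbf E_T(d_\pp^2)\to2,\qquad\mathbf E_T(d_\pp d_{\pp'})\to1,\\
\mathbf E_T(d_\pp\mathbf 1_{d_\pp\ne2})\to\frac2{q-1},\qquad\mathbf E_T(H_\pp\overline{H_{\pp'}})\to0 .
\end{gather*}
\end{lemma}

\begin{proof}
The main term in Theorem \ref{thmD} is the same for all congruence subgroups. By Lemma \ref{induction}, the average number of fixed points on $\Omega_\pp^n$, or on $\Omega_\pp\times\Omega_{\pp'}$, therefore tends to the number of orbits. This gives the first three limits. By Burnside's lemma it also shows that every moment of $d_\pp$ tends to the corresponding moment for a uniformly random element of $\mathrm{PSL}_2(\OO/\pp)$. As $d_\pp$ is bounded, its distribution converges too. A random element has exactly two fixed points with probability $(q-3)/(2(q-1))$, which gives the fourth limit.

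Put $\Gamma'=\Gamma_0(\nn\pp\pp')$. By Lemma \ref{induction},
\begin{equation*}
S_T^\Gamma(H_\pp\overline{H_{\pp'}})=S_T^{\Gamma'}(\chi'),\qquad\chi'(\gamma)=\chi(D_\pp\gamma D_\pp^{-1})\,\overline{\chi(D_{\pp'}\gamma D_{\pp'}^{-1})}.
\end{equation*}
Let $j$ and $\eta$ be as in (\ref{atrmultiplier}). On $\Gamma'$ the function $j(D_\pp\gamma D_\pp^{-1},\varpi_0z)$ satisfies (\ref{M1}). It satisfies (\ref{M2}) for the form $D_\pp^*\eta$ and the base point $i/\varpi_1$. The same holds for $\pp'$. By Remark \ref{basepoint}, $\chi'$ is the holonomy of a multiplier of curvature
\begin{equation*}
\eta'=D_\pp^*\eta-D_{\pp'}^*\eta\in\mathcal S(\Gamma').
\end{equation*}
The coefficient of $dz\wedge dw$ in $\eta'$ is a non-zero multiple of
\begin{equation*}
q\,f(\varpi_0z,\varpi_1w)-q'f(\varpi_0'z,\varpi_1'w).
\end{equation*}
The first term has a non-zero Fourier coefficient at the ideal $\pp$, since $f$ is a newform. The Fourier coefficients of the second term are supported on multiples of $\pp'$. Hence $\eta'\ne0$, and Theorem \ref{thmD} for $\Gamma'$ gives the last limit.
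\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a function $\nu$, constant on packets, as follows. On a primitive packet $\PP$ it has modulus one and $\nu\sum_\PP\chi=\abs{\sum_\PP\chi}$. On all other packets it is zero. We claim that $\mathbf E_T(\nu\chi)\to0$.

Let $n_\pp(\gamma)$ be $1$ if $\pp\nmid\tr^2\gamma-4$, and $0$ otherwise. If $n_\pp(\gamma)=1$, then $\gamma^x$ lies in the packet of $\gamma$. Indeed $D_\pp$ belongs to $\mathrm{GL}_2^+(F)$, and to $\mathcal R_\qq^\times$ for $\qq\ne\pp$. At $\pp$ both $\gamma$ and $\gamma^x$ have non-scalar reduction, so both are conjugate under $\mathrm{GL}_2(\OO_\pp)$ to the companion matrix of their common characteristic polynomial. Since $n_\pp(\gamma^x)=n_\pp(\gamma)$, formula (\ref{hecke}) with $\varphi=n_\pp\nu\chi$ gives
\begin{equation*}
\mathbf E_T(n_\pp\nu H_\pp)=\mathbf E_T(n_\pp d_\pp\nu\chi).
\end{equation*}
If $n_\pp(\gamma)=0$, then $d_\pp(\gamma)$ is $1$ or $q+1$. As $\abs{H_\pp}\le d_\pp$, we obtain
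\begin{equation}\label{transfer}
\abs{\mathbf E_T(d_\pp\nu\chi)-\mathbf E_T(\nu H_\pp)}\le2\,\mathbf E_T(d_\pp\mathbf 1_{d_\pp\ne2}).
\end{equation}

Sum (\ref{transfer}) over $k$ distinct primes not dividing $2\nn$. Cauchy's inequality gives
\begin{align*}
k\,\abs{\mathbf E_T(\nu\chi)}\le{}&\mathbf E_T\Big(\Big|k-\sum_\pp d_\pp\Big|^2\Big)^{1/2}+\mathbf E_T\Big(\Big|\sum_\pp H_\pp\Big|^2\Big)^{1/2}\\
&+2\sum_\pp\mathbf E_T(d_\pp\mathbf 1_{d_\pp\ne2}).
\end{align*}
By Lemma \ref{moments} the upper limit of the right-hand side is at most
\begin{equation*}
\sqrt k+\sqrt{2k}+\sum_\pp\frac4{q-1}\ll\sqrt k,
\end{equation*}
because at most two primes have a given norm. Letting $k\to\infty$ proves the claim.

The claim says that $\sum_{\PP\subset\CC(T)}l(\PP)\abs{\sum_\PP\chi}=o(e^T)$, where $l(\PP)$ is the common length of the classes in $\PP$. The packets with $l(\PP)\le T/2$ contain only $O(e^{T/2})$ classes. Hence by (\ref{pgt}), for every $\lambda\ne0$,
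\begin{equation}\label{packetweyl}
\sum_{\PP\subset\CC(T)}\Big|\sum_{\gamma\in\PP}e(\Re(\lambda J_\gamma))\Big|=o(\#\CC(T)).
\end{equation}
For each $H\ge1$ the Erd\H os--Tur\'an--Koksma inequality gives
\begin{equation*}
\#\PP\cdot\mathcal D(\PP)\ll\frac{\#\PP}H+\sum_{0<\abs\lambda\le H}\Big|\sum_{\gamma\in\PP}e(\Re(\lambda J_\gamma))\Big| .
\end{equation*}
Sum over $\PP\subset\CC(T)$, apply (\ref{packetweyl}), and let first $T$ and then $H$ tend to infinity.
\end{proof}

\end{document}
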